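\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\MP}{M_{\rm P}}

\title{Dark energy without fine tuning, beyond the classical approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We construct a two-field model in which inflation and the electroweak scale $v$ determine the density of dark energy, $\rho_\Lambda\sim v^8/({\cal P}_\zeta\MP^4)$, and in which this prediction survives quantum corrections. Existing two-field realisations of this relation do not survive inflationary fluctuations, which in the simplest case generate $10^{97}$ times too much energy. In our model, the vacuum energy of the Higgs forms a barrier that holds the inflaton until the quintessence field reaches a critical value. The barrier then disappears and the quintessence field decouples. We obtain the critical density in closed form. For every initial value of the quintessence field, we prove that slow-roll evolution ends close to this density, provided the inflaton starts far enough along its plateau. In an example based on Starobinsky inflation, fluctuations change the result by a few parts in $10^4$, the shape of the quintessence potential is protected to all loop orders, and its coupling to matter is $10^{-108}$ of gravitational strength.
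\end{abstract}

\section{Introduction}
\label{sec:intro}

Even if some unknown principle removes the cosmological constant, a theory of quintessence \cite{Wetterich,Ratra} has a lot left to explain. It must produce the density $\rho_\Lambda\approx2.5\cdot10^{-47}$\,GeV$^4$ without a carefully chosen initial condition, keep a mass of $10^{-33}$\,eV safe from loops, and avoid fifth forces \cite{Carroll}. These questions have gained urgency with the DESI indications of evolving dark energy \cite{DESI}, which an exponential potential fits better than a cosmological constant does \cite{Akrami25}.

Partial answers are known. The observation that $\rho_\Lambda^{1/4}$ is not far from $v^2/\MP$ \cite{Arkani}, with $v=246$\,GeV and $\MP$ the reduced Planck mass, has led to radiatively stable models built on pseudo-Goldstone bosons or supersymmetry \cite{Hall,Barbieri,Enqvist}. These fix the scale of the potential but not the position of the field on it. A coupling to the inflaton can fix the position, as in the recent construction of Ref.~\cite{Borys}, but there the scale $10^{-120}\MP^4$ is an input. A period of kination relaxes the tuning of exponential quintessence without removing it \cite{Maki}. Inflationary fluctuations can themselves supply the dark energy, but only for TeV-scale inflation \cite{Ringeval}.

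The closest work to ours starts from the relation found by Dimopoulos and Markkanen \cite{DM},
\begin{equation}
\rho_\Lambda\sim\frac{v^8}{{\cal P}_\zeta\MP^4}\,,\label{eq:rel}
\end{equation}
where ${\cal P}_\zeta\approx2.1\cdot10^{-9}$ is the primordial scalar amplitude. Camargo-Molina, Markkanen and Scott \cite{CMS} gave two-field models in which the inflaton relaxes a quintessence field to the value required by (\ref{eq:rel}), after which a growing kinetic term freezes it. Classically, this addresses the scale, the initial condition, the mass and the fifth force together. However, we show in Sec.~\ref{sec:limit} that the relaxation is overwhelmed by fluctuations. The models also allow a tadpole that would destroy (\ref{eq:rel}).

Our main result is a different mechanism that achieves the same four goals and has neither problem. It predicts $\rho_\Lambda\simeq\rho_c$, where
\begin{equation}
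\rho_c=\frac{5\sqrt5-11}{128}\,\frac{a^2c^2\lambda^2v^8}{m^2\MP^2}\,.\label{eq:main}
\end{equation}
Here $\lambda$ is the Higgs self-coupling, $m$ is a mass of inflationary size, and $ac/4={\cal O}(1)$ is the coupling of the inflaton to the Standard Model (SM) in Planck units. The accuracy of (\ref{eq:main}) is bounded, uniformly over initial conditions, in (\ref{eq:bound}). To our knowledge this is the first realisation of (\ref{eq:rel}) that is insensitive to initial conditions and stable against both inflationary fluctuations and loop corrections to the quintessence potential.

Like Refs.~\cite{DM,CMS}, we assume that the energy of the final vacuum vanishes, and we take the electroweak and inflationary scales from observation. We use the mostly-plus metric and set $\MP=2.43\cdot10^{18}$\,GeV to one unless it is displayed.

\section{The limits of kinetic relaxation}
\label{sec:limit}

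We write the Higgs potential as
\begin{equation}
V(h)=\frac{\lambda}{4}\left(h^2-v^2\right)^2,\qquad V(0)=\frac{\lambda v^4}{4}\approx3.4\cdot10^{-66},\label{eq:higgs}
\end{equation}
with $\lambda=0.129$ and with the renormalised SM vacuum energy taken to vanish at $h=v$. In Ref.~\cite{CMS}, a coupling $\sigma V(h)$ displaces the minimum of a field $\sigma$ of mass $m$ to $|\sigma_0|\sim V(0)/m^2\sim10^{-55}$. Up to a constant, the Lagrangian during inflation is
\begin{equation}
-{\cal L}_\sigma=\frac12Z(\partial\sigma)^2+\frac12m^2(\sigma-\sigma_0)^2,\qquad \frac12m^2\sigma_0^2=\rho_\Lambda\,.
\end{equation}
The field relaxes at a rate $\eta=m^2/(3ZH^2)$ per $e$-fold, and is later frozen by an enormous increase of $Z$.

For $\eta<1$ we can use the stochastic formalism \cite{SY}, whose importance for quintessence is well known \cite{Malquarti,Martin}. If $Z$ varies slowly and does not depend on $\sigma$, then
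\begin{equation}
\frac{d\sigma}{dN}=-\eta\,(\sigma-\sigma_0)+\frac{H}{2\pi\sqrt Z}\,\xi(N)\,,\label{eq:langevin}
\end{equation}
where $N$ counts $e$-folds and $\xi$ is unit white noise. The energy $E=\frac12m^2\langle(\sigma-\sigma_0)^2\rangle$ then obeys
\begin{equation}
\frac{dE}{dN}=-2\eta\left(E-\frac{3H^4}{16\pi^2}\right)
\quad\Rightarrow\quad
E\geq\left(1-e^{-2\int\eta\,dN}\right)\frac{3H_{\rm min}^4}{16\pi^2}\,.\label{eq:floor}
\end{equation}
The process that erases the initial condition therefore builds up an energy of order $H^4$, whatever the value of $Z$. Requiring both $\int\eta\,dN\gg1$ and $E\lesssim\rho_\Lambda$ gives $H_{\rm min}\lesssim6$\,meV, the scale that also appears in Ref.~\cite{Ringeval}.

The first model of Ref.~\cite{CMS} has $Z=b^2/(\phi^2+\sigma^2)$, with inflaton $\phi\gg\sigma$ and $b\gtrsim3.2$. It also has $H\gtrsim10^{13}$\,GeV, so (\ref{eq:floor}) gives $E\gtrsim10^{97}\rho_\Lambda$. The Friedmann equation implies $\eta\leq2/b^2\lesssim0.2$ at all times. Removing the excess would thus take over 500 $e$-folds, far more than have elapsed since inflation. The more optimistic estimate in Ref.~\cite{CMS} compares the fluctuations with a distance of order $100\MP$, but that distance is measured in the variable that becomes canonical only \emph{after} inflation.

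In the second model of Ref.~\cite{CMS}, $Z$ depends on $\sigma$ during the freezing stage. We can still evaluate the noise in (\ref{eq:langevin}) at $\sigma_0$. It adds a variance $(\delta\sigma/\sigma_0)^2=3\eta H^4/(8\pi^2\rho_\Lambda)$ per $e$-fold, which is $10^{89}\eta$ even for $H=10^{11}$\,GeV. The field cannot stay near $\sigma_0$ as $\eta$ falls below one.

There is a separate problem with loops. The coupling $\sigma V(h)$ breaks $\sigma\to-\sigma$, so nothing forbids a tadpole $M^3\sigma$. As noted in Ref.~\cite{CMS}, such a term spoils the prediction unless $M^3\lesssim v^4/\MP$.

We therefore need a model that is even in $\sigma$, and in which the forces that position the field involve energies well above $H^4$. These forces must nevertheless depend on $v$, and must later switch off almost completely.

\section{Dark energy scale from a vanishing barrier}
\label{sec:scale}

Consider the action $S=\int\sqrt{-g}\,{\cal L}+S_{\rm SM}[A^2g_{\mu\nu}]$, with
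\begin{align}
-{\cal L}&=-\frac12R+\frac12(\partial\phi)^2+U_I(\phi)+\frac{b^2}{2\sigma^2}(\partial\sigma)^2+\mu^4\ln\left(1+e^{2a\phi}\sigma^2\right),\label{eq:L}\\
A^4&=1-c+\frac{c\,e^{a\phi}}{1+e^{2a\phi}\sigma^2}\,.\label{eq:A}
\end{align}
Here $U_I\geq0$ is a plateau potential with its minimum at $\phi=0$, $a$ and $b$ are positive, and $0<c<1$. We write $\mu^4=m^2/a^2$, so that $m^2$ is the largest contribution of the logarithm to the squared mass of $\phi$.

The kinetic pole is the one used at late times in Refs.~\cite{DM,CMS}, but here it is present throughout. With $\sigma=e^{\chi/b}$, both $\phi$ and $\chi$ are canonical everywhere and the field space is flat. After inflation, for $\phi=0$ and $\sigma\ll1$, we have $A\simeq1$ and a quintessence potential
\begin{equation}
U_{\rm DE}=\mu^4\sigma^2=\mu^4e^{2\chi/b}\,.\label{eq:DE}
\end{equation}

We give the Higgs its conformal coupling to curvature, and add a portal term $\lambda v^2h^2\tanh^2\phi$ to (\ref{eq:higgs}). This term introduces no new scale and vanishes today. For $\phi\geq1$ it makes the squared Higgs mass positive, so that $h=0$ and the SM contributes $A^4V(0)$ to the potential. Dropping the negligible constant $(1-c)V(0)$, the potential during inflation is
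\begin{equation}
U=U_I+\mu^4\left[\ln\left(1+e^{2u}\right)+\omega\right],\qquad
u\equiv a\phi+\frac{\chi}{b}\,,\qquad
\omega\equiv\frac{cV(0)}{2\mu^4\sigma\cosh u}\,.\label{eq:U}
\end{equation}
Defining $\theta=\tanh u$ and $p=U_I'/(a\mu^4)$, its derivatives are
\begin{align}
\partial_\phi U&=a\mu^4F\,,\qquad F\equiv p+1+\theta-\omega\theta\,,\label{eq:F}\\
\partial_\chi U&=\frac{\mu^4}{b}\,(1+\theta)(1-\omega)\,.\label{eq:Uchi}
\end{align}
Using $1+\theta=e^u/\cosh u$, we can rewrite the force on the inflaton as
\begin{equation}
F=p+(1+\theta)\left[1-\frac{cV(0)}{\mu^4\sigma}\,g(u)\right],\qquad g(u)\equiv\frac12e^{-u}\tanh u\,.\label{eq:Fg}
\end{equation}
The function $g$ has a single maximum, at $1-\theta^2=\theta$. There,
\begin{equation}
\theta_c=\frac{\sqrt5-1}{2}\,,\qquad e^{2u_c}=2+\sqrt5\,,\qquad g_c^2=\frac{5\sqrt5-11}{8}\,.
\end{equation}
On the plateau, where $p$ is negligible, this singles out a critical point
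\begin{equation}
\sigma_c=g_c\,\frac{cV(0)}{\mu^4}\,,\qquad \phi_c=\frac{u_c-\ln\sigma_c}{a}\,.\label{eq:crit}
\end{equation}
For $\sigma<\sigma_c$, $F$ has two zeros: the Higgs energy forms a barrier, with a valley behind it in which the inflaton is held. For $\sigma>\sigma_c$ there is no barrier.

In the valley, $F=0$ gives $\omega=1+1/\theta>1$, so (\ref{eq:Uchi}) pushes $\sigma$ upwards. The trapped system therefore moves towards $\sigma_c$ by itself. When it gets there the inflaton escapes, $u$ becomes large and negative, and the factor $1+\theta\simeq2e^{2u}$ turns off the force on $\chi$. The energy left in (\ref{eq:DE}) is $\mu^4\sigma_c^2$, which is (\ref{eq:main}).

The release of one field at a critical value of another is familiar from hybrid inflation \cite{Linde}, which has also been used to trigger quintessence \cite{Gong}. Higgs-dependent barriers are central to the relaxion \cite{GKR}. The new element here is that the release point transfers the electroweak scale to the dark energy density.

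The particular functions in (\ref{eq:L}) and (\ref{eq:A}) matter only for the coefficient. If we take $U-U_I=\mu^4{\cal F}(u)+V(0)e^{a\phi}{\cal G}(u)$ with ${\cal F}'>0$ and ${\cal G}>0$, the same steps give
\begin{equation}
\sigma_c=\frac{V(0)}{\mu^4}\,\max_u\left[-\frac{(e^u{\cal G})'}{{\cal F}'}\right],\label{eq:general}
\end{equation}
whenever this maximum exists and is positive. In the valley, $b\,\partial_\chi U=-V(0)e^{a\phi}{\cal G}<0$, as before. The scaling $\sigma_c\propto V(0)$ reflects the invariance of $U-U_I$ under
\begin{equation}
\phi\to\phi+s/a\,,\qquad\sigma\to e^{-s}\sigma\,,\qquad V(0)\to e^{-s}V(0)\,.\label{eq:sym}
\end{equation}
The integer powers of $e^{a\phi}$ and $\sigma$ that define this transformation are an input of the model, as the linear coupling is in Refs.~\cite{DM,CMS}. Once they are chosen, the power of $v$ in (\ref{eq:main}) does not depend on any continuous parameter.

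\section{Two-field dynamics: capture and release}
\label{sec:dyn}

We now show that the fields actually reach the critical point. Let
\begin{equation}
z=\ln\frac{\sigma}{\sigma_c}\,,\qquad\kappa=\frac{1}{a^2b^2}\,,\qquad d\tau=\frac{m^2}{U}\,dN\,.
\end{equation}
With a dot denoting $d/d\tau$, the slow-roll equations $d\phi/dN=-\partial_\phi U/U$ and $d\chi/dN=-\partial_\chi U/U$ become
\begin{equation}
\dot z=\kappa\,(1+\theta)(\omega-1)\,,\qquad\dot u=\dot z-F\,.\label{eq:flow}
\end{equation}
Since $\omega\propto e^{-z}/\cosh u$, they imply
\begin{equation}
\dot\omega/\omega=\theta(1+p)-(\omega-1)\left[\theta^2+\kappa(1+\theta)^2\right].\label{eq:omega}
\end{equation}

Suppose that $ab\geq10$ and $\phi_c>1+1/a$. Let $U_I$ be any smooth non-negative potential with $p>0$ for $\phi\geq1$, and with $p\leq\bar p\leq0.1$ for $\phi\geq\phi_c-1/a$. Then \emph{every solution of (\ref{eq:flow}) whose initial values satisfy}
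\begin{equation}
u_i\geq6+\frac{1.1}{\kappa}\max(z_i,0)\label{eq:basin}
\end{equation}
\emph{reaches $\phi=1$ in finite time, and when it does,}
\begin{equation}
e^{-4.2\kappa-1.3\bar p}\;\leq\;\frac{\mu^4\sigma^2}{\rho_c}\;\leq\;e^{9.2\sqrt\kappa}\,.\label{eq:bound}
\end{equation}
The proof is in the Appendix. For any $\sigma_i>0$, condition (\ref{eq:basin}) is just a lower bound on $\phi_i$. Neither side of (\ref{eq:bound}) depends on the initial condition, and both tend to one for small $\kappa$ and $\bar p$.

The following approximate description of the three stages shows where in the interval (\ref{eq:bound}) a typical solution ends. In it we neglect $p$.

\textit{The regime $u\gg1$, $\omega\ll1$.} The logarithm in (\ref{eq:U}) is linear in the canonical fields, and pushes both downwards with $dz/du=\kappa/(1+\kappa)$. Condition (\ref{eq:basin}) says that this stage is long enough to bring $\sigma$ below $\sigma_c$, so that the inflaton finds the barrier in its way.

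\textit{The regime $u\gg1$, $\omega\sim1$.} With $\theta=1$, Eq.~(\ref{eq:omega}) is linear in $1/\omega$ and gives
\begin{equation}
\frac1\omega=\frac{1+4\kappa}{2+4\kappa}+{\rm const}\times e^{-(2+4\kappa)\tau}\,.
\end{equation}
All trajectories merge into the valley and climb it at $\dot z\simeq2\kappa$. Over a climb $\Delta z$, their differences shrink by roughly $e^{-\Delta z/\kappa}$. This is where the initial condition is forgotten.

\textit{The regime $u\approx u_c$, $z\approx0$.} With $y=u-u_c$ and $(\ln g)''(u_c)=-\sqrt5$, Eqs.~(\ref{eq:flow}) reduce at leading order in $\kappa$ to
\begin{equation}
\varepsilon\frac{dy}{dz}=-z-\beta y^2\,,\qquad\varepsilon=\frac{\kappa}{\theta_c}\,,\qquad\beta=\frac{\sqrt5}{2}\,.
\end{equation}
This is the standard equation for slow passage through a fold \cite{KS}. The solution that comes from the valley is $y=(\varepsilon/\beta)\,d\ln\psi/dz$, with $\psi={\rm Ai}[-(\beta/\varepsilon^2)^{1/3}z]$. It runs to $y\to-\infty$ at the first zero of the Airy function, $z=2.338\,(\varepsilon^2/\beta)^{1/3}=3.1\,\kappa^{2/3}$. The asymptotic estimate for these trajectories is thus
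\begin{equation}
\mu^4\sigma^2\simeq\rho_c\left(1+6.2\,\kappa^{2/3}\right).\label{eq:airy}
\end{equation}

For $\phi\lesssim1$, every non-derivative coupling of $\chi$ carries a factor $\sigma_c^2$. The field therefore stays frozen through the end of inflation, reheating and the electroweak transition, and thaws only when $H^2\sim\rho_c$.

\section{A realistic example}
\label{sec:ex}

Take the Starobinsky potential \cite{Starobinsky}, $U_I=U_0(1-e^{-\sqrt{2/3}\,\phi})^2$. The observed ${\cal P}_\zeta$ fixes $U_0\approx1.2\cdot10^{-10}$, so that $H\approx6.3\cdot10^{-6}$ on the plateau and the inflaton mass is $m_\phi\approx1.3\cdot10^{-5}$. We choose
\begin{equation}
a=8\,,\qquad b=3\,,\qquad c=\tfrac12\,,\qquad m=2.4\cdot10^{-6}\approx0.2\,m_\phi\,.\label{eq:bench}
\end{equation}
This corresponds to $A\simeq1+\phi$ near the vacuum. We find $\mu^4=9\cdot10^{-14}$, $\sigma_c=2.8\cdot10^{-54}$, $\phi_c=15.5$ and
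\begin{equation}
\rho_c=2.5\cdot10^{-47}\,{\rm GeV}^4\approx0.14\,\frac{v^8}{{\cal P}_\zeta\MP^4}\,.
\end{equation}
Here $\kappa=1/576$ and $\bar p=10^{-3}$, so (\ref{eq:bound}) confines the frozen density to between $0.99\rho_c$ and $1.47\rho_c$. The estimate (\ref{eq:airy}) gives $1.1\rho_c$.

We have picked $m$ to match the observed density, but the choice is not delicate. The logarithmic derivatives of $\rho_c$ with respect to $a$, $b$, $c$ and $m$ are $2$, $0$, $2$ and $-2$. Had we instead placed $\chi$ on the potential (\ref{eq:DE}) by hand, the logarithmic derivative with respect to its initial value would be about $250$ in magnitude.

\textit{Validity of slow roll.} If $\omega_i\leq1$, which again holds for large enough $\phi_i$, then $\omega<4$ throughout (see Appendix). The new terms contribute $m^2[(1-\theta^2)(1-\omega)+\omega\theta^2]$ to $\partial_\phi^2U$, and the other entries of the mass matrix are suppressed by powers of $\sqrt\kappa$. Their contributions to the slow-roll parameters are therefore $|\eta|\lesssim4m^2/U_0\approx0.2$ and $\epsilon\lesssim\frac12(4a\mu^4/U_0)^2\approx3\cdot10^{-4}$. The motion is overdamped, and $\sigma_c$ itself is a property of the potential that does not rely on slow roll.

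\textit{Initial conditions.} For $\sigma_i=\MP$, condition (\ref{eq:basin}) reads $\phi_i\gtrsim10^4\MP$. This is a longer plateau than the $276\MP$ needed by the second model of Ref.~\cite{CMS}, and is the main price of our mechanism. The energy density there is only $10^{-8}\MP^4$. The motion is also classical, as $U^3/[12\pi^2(\partial_\phi U)^2]\approx10^{-2}$.

\textit{Inflation and reheating.} Observable scales leave the horizon at $\phi<6$, where the new terms in (\ref{eq:U}) are below $10^{-44}$. The primordial spectra are those of $U_I$ alone, and other plateau potentials can be substituted subject to the conditions above (\ref{eq:basin}) and the estimate (\ref{eq:diff}) below. The conformal factor supplies a coupling $(ac/4)\phi\,T$ to the trace $T$ of the SM energy-momentum tensor. The inflaton can then reheat the Universe through the trace anomaly, as in Ref.~\cite{Gorbunov}.

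\textit{The late Universe.} The potential (\ref{eq:DE}) is an exponential with slope $2/b=0.67$. A fit to DESI DR2, Planck distance priors and DESY5 supernovae gives a slope of $0.698^{+0.173}_{-0.202}$ \cite{Akrami25}, or $2.3\lesssim b\lesssim4.0$. The thawing approximation \cite{Scherrer},
\begin{equation}
1+w\simeq\frac{4}{3b^2}\left[\Omega^{-1/2}-\left(\Omega^{-1}-1\right){\rm artanh}\sqrt\Omega\,\right]^2,
\end{equation}
gives $w\approx-0.93$ at a dark energy fraction $\Omega=0.69$. By then the density has dropped about 10\% from its frozen value. The coupling to matter is
\begin{equation}
\left|\partial_\chi\ln A\right|\simeq\frac{c}{2b}\,\sigma_c^2\approx7\cdot10^{-109},
\end{equation}
so there is no observable fifth force.

\section{Quantum corrections}
\label{sec:quantum}

We now return to the effects discussed in Sec.~\ref{sec:limit}. Numerical estimates refer to the example (\ref{eq:bench}).

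\textit{Fluctuations before the release.} The energy scale of the valley is $\mu^4\approx6\cdot10^7H^4$, rather than $\rho_\Lambda$. Fluctuations along the valley change when the critical point is reached, but not where it lies. Fluctuations across the barrier could release the inflaton early. Near the critical point $F\simeq(1+\theta_c)(z+\beta y^2)$, and integrating between its zeros gives the barrier height
\begin{equation}
\Delta U=\frac{4(1+\theta_c)}{3\sqrt\beta}\,\mu^4|z|^{3/2}\approx2.0\,\mu^4|z|^{3/2}\,.
\end{equation}
The escape rate is proportional to $e^{-B}$ \cite{HM,SY}, with
\begin{equation}
B=\frac{8\pi^2\Delta U}{3H^4}\approx3\cdot10^9\,|z|^{3/2}\,.
\end{equation}
The fields spend fewer than $10^4$ $e$-folds per unit of $z$ in this part of the valley. Escape is thus negligible until $|z|<10^{-4}$, by which point it no longer matters.

\textit{Fluctuations after the release.} The field $\chi$ is now effectively massless, and performs a random walk with step $H/2\pi$ per $e$-fold. Passing the critical point takes a few hundred $e$-folds. Once $u<0$, Eq.~(\ref{eq:Fg}) gives $F>p$, so the inflaton rolls faster than it would on $U_I$ alone. The remaining number of $e$-folds is therefore $N\lesssim\frac34e^{\sqrt{2/3}\,\phi_c}<3\cdot10^5$, and
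\begin{equation}
\frac{\delta\rho_\Lambda}{\rho_\Lambda}=\frac2b\,\frac{H}{2\pi}\sqrt N\lesssim4\cdot10^{-4}\,.\label{eq:diff}
\end{equation}
This replaces the factor $10^{97}$ found in Sec.~\ref{sec:limit}. Almost all of this variance lies far outside our horizon. On observable scales the dark energy isocurvature amplitude is $H/(\pi b)\approx7\cdot10^{-7}$.

\textit{Loop corrections to the barrier.} The SM sees only the metric $A^2g_{\mu\nu}$, and we renormalise it covariantly in that metric. Its loops then correct the number $V(0)$, but not the factor $A^4$ that multiplies it. At the critical point $A^4V(0)\approx2.6\mu^4$, so $A\approx1.6\cdot10^{13}$. The Hubble rate felt by the SM is then $H/A\approx1$\,GeV, and curvature corrections to $V(0)$ are of relative size $(H/Av)^2\sim10^{-5}$. This is how the electroweak vacuum energy can matter during high-scale inflation. With $A\sim1$ it would be buried under contributions of order $H^4$. Loops of $\phi$ and $\chi$, whose masses are below $H$, give relative corrections of at most about $H^4/\mu^4\sim10^{-8}$.

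\textit{Loop corrections to the quintessence potential.} Expand about $\phi=0$, $h=v$ and $\sigma=\bar\sigma e^{\delta\chi/b}$. Apart from the kinetic term, the action is analytic in $\sigma^2$, so
\begin{equation}
-{\cal L}=-{\cal L}_0+\bar\sigma^2\,{\cal O}_1+{\cal O}(\bar\sigma^4)\,,\qquad
{\cal O}_1=e^{2\delta\chi/b}\left[\mu^4e^{2a\phi}+\frac{c\,e^{3a\phi}}{4A^4}\,T\right].
\end{equation}
The Lagrangian ${\cal L}_0$, which includes gravity and the SM, has an exact shift symmetry in $\delta\chi$. Every vertex that breaks it costs a factor $\bar\sigma^2\approx10^{-107}$. The full action is also invariant under $\delta\chi\to\delta\chi+s$, $\bar\sigma\to\bar\sigma e^{-s/b}$. By the usual spurion argument \cite{Frieman}, the effective potential at any loop order therefore has the form
\begin{equation}
U_{\rm eff}=\Lambda_0+{\cal Z}\mu^4\sigma^2+{\cal O}(\sigma^4)\,,\qquad{\cal Z}=\langle{\cal O}_1\rangle_0/\mu^4\,,\label{eq:eff}
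\end{equation}
where the remainder may contain logarithms. The constant $\Lambda_0$ is the cosmological constant, which we have assumed to vanish. The symmetry $\sigma\to-\sigma$ forbids a tadpole. No mass term for $\chi$ can appear other than the one contained in the exponential, so $U_{\rm eff}''=4U_{\rm eff}/b^2\sim H_0^2$, with $b$ renormalised and no further cancellation.

Loops can only change the normalisation ${\cal Z}$. Pure SM diagrams do not contribute, because $\langle T\rangle=0$ at $h=v$ by the assumption below (\ref{eq:higgs}). If $M$ is the largest scale in the remaining diagrams, power counting gives
\begin{equation}
{\cal Z}-1\sim\frac{a^2M^2}{16\pi^2}+\frac{a^2M^6}{(16\pi^2)^2\mu^4}\,.
\end{equation}
This is about $10^{-10}$ for $M=m_\phi$, and stays small up to $M\sim10^{16}$\,GeV.

These arguments protect the quintessence sector, but they do not protect $v$. Heavy fields, including the inflaton, correct the Higgs mass. We assume that whatever solves this hierarchy problem also keeps the SM vacuum energy on the plateau positive and of order $\lambda v^4/4$. A change in that energy by some factor changes $\rho_c$ by its square.

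\section{Conclusions}
\label{sec:conc}

A quintessence field cannot be positioned during high-scale inflation by a potential that is only as deep as today's dark energy. We have shown that the electroweak scale can position it nonetheless. A conformal coupling temporarily raises the Higgs vacuum energy to inflationary size, and the resulting barrier lets inflation end only once the quintessence field has reached a definite value. This gives the density (\ref{eq:main}), with the classical error bounded by (\ref{eq:bound}), the effect of fluctuations estimated in (\ref{eq:diff}), and the form of the late-time potential fixed to all loop orders by (\ref{eq:eff}). The only small scales in the model are those of inflation and electroweak physics.

The model does not explain why the final vacuum energy vanishes, or why $v\ll\MP$. It is an effective theory with trans-Planckian field ranges, and we have not derived its couplings from a fundamental theory. Equation (\ref{eq:general}) shows that such a theory need not reproduce our particular functions: the essential ingredients are a barrier and the invariance (\ref{eq:sym}). The model is also falsifiable. It predicts thawing dark energy with a single exponential potential and no detectable coupling to matter, so an established phantom crossing would rule it out.

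\appendix
\bigskip
\noindent\textbf{Appendix: Proof of the bound (\ref{eq:bound}).}
We have $\kappa\leq0.01$, and we follow the solution only while $\phi\geq1$, so that $p>0$. Let $\omega_0=1/(2g_c)=3.330\ldots$ and $D=(1+\theta)(1-\omega)$. The definitions in the main text give
\begin{gather}
\omega=\frac{\omega_0e^{-z}}{\cosh u}\,,\qquad a(\phi-\phi_c)=u-u_c-z\,,\qquad\dot z=-\kappa D\,,\label{eq:a1}\\
F=p+\omega+D=1+p-\theta(\omega-1)=p+(1+\theta)\left[1-e^{-z}\frac{g(u)}{g_c}\right].\label{eq:a2}
\end{gather}

\textit{1) The solution reaches $z\leq0$ with $u\geq6$.} If $z_i\leq0$, this is condition (\ref{eq:basin}). Otherwise the solution starts in the region $z\geq0$, $u-1.1z/\kappa\geq6$. There (\ref{eq:a1}) gives $\phi>\phi_c$, so $p\leq0.1$. It also gives $\omega<0.017$, and hence $D>1.96$. It follows that
\begin{equation}
\frac{d}{d\tau}\left(u-\frac{1.1z}{\kappa}\right)=(0.1-\kappa)D-p-\omega>0.176-0.117>0\,.
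\end{equation}
The solution can therefore leave the region only through $z=0$. It does so in finite time, because $\dot z<-1.96\kappa$. The remaining steps concern later times.

\textit{2) Upper bound.} Fix $\delta>2.34\kappa$, and let $q(u)=\max(\omega_0/\cosh u-1,\,0)<2.34$. Whenever $z\geq\delta$, we have $\omega-1\leq e^{-\delta}q$. The last form of (\ref{eq:a2}) also gives $F\geq(1+\theta)(1-e^{-\delta})\geq(1+\theta)e^{-\delta}\delta$. Thus
\begin{equation}
\dot z\leq\kappa(1+\theta)e^{-\delta}q(u)\,,\qquad-\dot u=F-\dot z\geq(1+\theta)e^{-\delta}(\delta-2.34\kappa)>0\,.
\end{equation}
Any excursion above $\delta$ starts at $z=\delta$, and $u$ decreases throughout it. During the excursion, $z$ can therefore gain at most $\kappa I/(\delta-2.34\kappa)$, where
\begin{equation}
I=\int_{-\infty}^{\infty}q\,du=2\omega_0\arccos\frac{1}{\omega_0}-2\,{\rm arcosh}\,\omega_0<4.7\,.
\end{equation}
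Choosing $\delta=2.34\kappa+\sqrt{4.7\kappa}$, we obtain
\begin{equation}
z\leq2.34\kappa+2\sqrt{4.7\kappa}\leq4.6\sqrt\kappa\leq0.46\,.\label{eq:up}
\end{equation}

\textit{3) Lower bound.} We first show that $Q=z-\kappa e^u$ does not decrease while $u\leq u_c$. Equations (\ref{eq:a1}) and (\ref{eq:up}) imply $\omega\geq1/\cosh u$. If $\omega<1$, then
\begin{equation}
0<D\leq1+\theta=\frac{e^u}{\cosh u}\leq e^u\omega\,,\qquad-\dot u=p+\omega+(1+\kappa)D\geq\omega\,,
\end{equation}
so $\dot Q=-\kappa D-\kappa e^u\dot u\geq0$. If $\omega\geq1$, the second form of (\ref{eq:a2}) and the identity $e^u\theta=(1+\theta)\sinh u$ give
\begin{equation}
\dot Q=\kappa(1+\theta)(\omega-1)\left(1-\kappa e^u-\sinh u\right)+\kappa e^u(1+p)\,.
\end{equation}
This is positive, since $\sinh u_c<0.79$ and $e^{u_c}<2.1$.

Now take any time at which $u<u_c$. By step 1, there is a last earlier time at which $u=u_c$, and at that time $\dot u\leq0$. Then $F\geq0$: if $\omega\geq1$ we have $F\geq\dot z\geq0$, and otherwise $F=p+\omega+D>0$. Moreover $p\leq\bar p$ there, because $a(\phi-\phi_c)=-z\geq-0.46$. The last form of (\ref{eq:a2}) now yields $e^{-z}\leq1+\bar p/(1+\theta_c)$, so $z\geq-0.62\bar p$ at the crossing. As $Q$ has not decreased since,
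\begin{equation}
z\geq Q\geq-0.62\bar p-2.1\kappa\qquad\text{whenever }u<u_c\,.\label{eq:low}
\end{equation}

\textit{4) The inflaton escapes.} Suppose that $\phi>1$ at all times. The flow decreases $U$, and each term in (\ref{eq:U}) is non-negative, so $u$ and $\omega$ are bounded above. The variable $z$ is bounded above by (\ref{eq:up}). It is bounded below by (\ref{eq:low}) for $u<u_c$, and by $e^{-z}=\omega\cosh u/\omega_0$ for $u\geq u_c$. Together with $\phi>1$, this also bounds $u$ from below. The solution then stays in a compact set and, being a gradient flow, accumulates at a stationary point of $U$. No such point exists for $\phi\geq1$, since $\partial_\chi U=0$ requires $\omega=1$, which gives $F=1+p>0$.

Hence $\phi=1$ is reached in finite time. At that time $u=u_c+z-a(\phi_c-1)<u_c$, so both (\ref{eq:up}) and (\ref{eq:low}) apply. Since $\mu^4\sigma^2/\rho_c=e^{2z}$, this proves (\ref{eq:bound}).

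Finally, we derive the bound on $\omega$ used in Sec.~\ref{sec:ex}. For $u<u_c$, Eqs.~(\ref{eq:a1}) and (\ref{eq:low}) give $\omega\leq\omega_0e^{0.083}<3.7$. For $u\geq u_c$ we have $p\leq0.1$ along the solution, and (\ref{eq:omega}) shows that $\dot\omega<0$ whenever $\omega>1+1.1/\theta_c\approx2.8$. A solution that starts with $\omega_i\leq1$ therefore keeps $\omega<4$.

\end{document}
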